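\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:\ }}{\hfill$\Box$\medskip}

\newcommand{\op}[1]{\mbox{\tt #1}}
\newcommand{\dm}{\op{delete-min}}
\newcommand{\dk}{\op{decrease-key}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\size}{\mathit{size}}
\newcommand{\naive}{na\"{\i}ve}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Fibonacci Heaps without Marks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Kaplan, Tarjan, and Zwick described a one-tree Fibonacci heap in which a key decrease does one cut and a cascade of rank decreases, with mark bits deciding where the cascade stops. They proposed four simpler stopping rules, one randomized and three deterministic, and asked whether these are as efficient. We answer the question for all four. (i)~Stopping on a coin flip works. On any fixed sequence of operations, a deletion from an $n$-item heap takes $O(\log n)$ expected amortized time, and every other operation takes $O(1)$ expected time. The expected rank of the root is at most $\lg n$, whereas marks guarantee about $1.44\lg n$. (ii)~The sequence must not depend on the coins. Against an adversary that sees them we give tight bounds on the time per deletion; for sequences of polynomial length it is $\Theta(\log^{3/2}n/\log\log n)$. (iii)~All three deterministic rules fail, as Kaplan, Tarjan, and Zwick conjectured. We also show that their $\Omega(m^{4/3})$ lower bound for $m$ operations without cascading is tight.
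\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{heap} stores items that have keys from a totally ordered set. It provides these operations:

\begin{description}
\item[$\op{make-heap}()$:] Create a heap with no items.
\item[$\op{find-min}(H)$:] Report the item of smallest key in $H$, if there is one.
\item[$\op{insert}(x,H)$:] Add the new item $x$ to $H$.
\item[$\dm(H)$:] Remove the item of smallest key from $H$.
\item[$\op{meld}(H_1,H_2)$:] Replace two disjoint heaps by their union.
\item[$\dk(x,v,H)$:] Given the location of $x$ in $H$ and a value $v$ not exceeding its key, make $v$ the key of $x$.
\end{description}

An arbitrary deletion is a \dk\ to $-\infty$ followed by a \dm. We break ties between keys by a fixed order on the items, and we regard a reinserted item as a new one. We write $\lg$ for the binary logarithm.

The Fibonacci heap of Fredman and Tarjan~\cite{FT} takes $O(\log n)$ amortized time to delete from an $n$-item heap and $O(1)$ amortized time for anything else. Its \dk\ does a cascade of cuts, controlled by one mark bit per node. Other structures attain the same bounds by other means \cite{Elm,HST,HKTZ,Maj}. Self-adjusting heaps, which store no balance information, come close \cite{SiT,TX}, but for pairing heaps and their relatives a gap is unavoidable~\cite{Fre99}.

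A natural question is how much of the cascading mechanism the Fibonacci heap itself needs. Fredman~\cite{Fre05} asked whether it needs any. Kaplan, Tarjan, and Zwick~\cite{KTZ} and, independently, Li and Peebles~\cite{LP} showed that it does. Karger proposed keeping the cascade of cuts but replacing the marks by coin flips. Li and Peebles proved that this also loses efficiency. Over $m$ operations the expected amortized time of a deletion is $\Theta(\log^2m/\log\log m)$ in the worst case. In terms of $n$ it is $\Theta(\sqrt n)$, or $\Theta(\log^2n/\log\log n)$ if the heap is periodically rebuilt. (They credit Price with an earlier unpublished proof of the upper bound in terms of $m$, and of a lower bound for adversaries that see the coins.)

Kaplan, Tarjan, and Zwick introduced the \emph{simple Fibonacci heap}, in which only rank decreases cascade. Their main theorem \cite[Theorem~3.5]{KTZ} is that with marks it has the Fibonacci heap bounds. They went on to propose four simpler ways to end the cascade. For \emph{randomized cascading} they noted that the $O(\log n\log m/\log\log m)$ upper bound of Li and Peebles carries over, and they asked whether $O(\log n)$ holds. For the three deterministic methods they conjectured that their theorem is false. To our knowledge these problems have remained open.

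We have three main results. First, randomized cascading achieves the Fibonacci heap bounds in expectation, on sequences of any length and with no rebuilding. In the units of~\cite{KTZ} a deletion costs at most $3\lg n$, in place of $3\log_\phi n\approx4.32\lg n$, where $\phi$ is the golden ratio. Moreover the $O(1)$ bound for \dk\ no longer needs amortization. Second, this result requires the usual assumption that the operations do not depend on the coins. Without it, the time per deletion is
\[
\Theta\bigl(\min\{\sqrt n,\ \log n\sqrt{\log m}/\log\log m\}\bigr).
\]
Third, the conjecture is true. If insertions and deletions are to take $O(\log n)$ amortized time, then \dk\ takes $\Omega(\log n)$ amortized time with two of the deterministic methods and $\Omega(\log n/\log\log n)$ with the third. We complement these lower bounds with upper bounds.

Section~\ref{sec:def} defines the data structure and the four methods, and Section~\ref{sec:analysis} analyzes randomized cascading. Section~\ref{sec:steer} develops tools for building bad examples. We use them against randomized cascading in Section~\ref{sec:adaptive} and against the deterministic methods in Section~\ref{sec:det}. Section~\ref{sec:upper} proves upper bounds for the deterministic methods and for heaps with no cascading. Section~\ref{sec:remarks} lists what remains open.

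\section{Four Ways to Cascade}\label{sec:def}

Everything in this section is from~\cite{KTZ}. A heap is a heap-ordered tree whose nodes are the items. Each node $x$ has an integer $x.\rank\ge0$, initially $0$. We write $x.\size$ for the number of nodes in its subtree. A \emph{link} of two roots makes the one of larger key, the \emph{loser}, the first child of the other, the \emph{winner}. A \emph{fair} link applies to roots of equal rank and adds 1 to the rank of the winner. A \emph{\naive} link applies to any two roots and changes no rank.

Insertion and melding use one \naive\ link. A \dm\ removes the root, does fair links until the remaining roots have distinct ranks, and combines these roots by \naive\ links. A \dk\ changes the key of $x$. If $x$ is not the root $h$, it then does a \emph{cascade}, \emph{cuts} $x$ and its subtree from the parent of $x$, and does a \naive\ link of $x$ and $h$.

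The cascade starts at $x$ and moves toward $h$. Each move \emph{visits} the parent of the current node and subtracts 1 from the rank of this parent, unless that rank is $0$. \emph{Randomized cascading} is the following loop, in which $\op{heads}()$ flips a fresh fair coin:
\begin{tabbing}
aaaaaaaa\=aaa\=\kill
\>$y\gets x$\\
\>{\tt repeat}:\\
\>\{\>$y\gets y.\mathit{parent}$\\
\>\>{\tt if} $y.\rank>0$: $y.\rank\gets y.\rank-1$ \}\\
\>{\tt until} $y=h$ {\tt or} $\op{heads}()$
\end{tabbing}
The deterministic methods are these:\footnote{We depart from the appendix of~\cite{KTZ} in two places. Its randomized loop has the two statements of the body in the opposite order; we keep the order of the loop in Section~2 of that paper, which its text describes as being randomized. Its increasing-rank code makes the first move only if $x.\rank<x.\mathit{parent}.\rank$. That test lets a node of rank 2 lose children of ranks 0 and 1 and remain childless with rank 1, contrary to the rank bound stated there. Our lower bound holds with either test.}
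\begin{description}
\item[Eager marking:] The loser of a fair link becomes marked and the loser of a \naive\ link unmarked. The cascade moves from a child $y$ to its parent exactly when $y$ is marked, and in doing so it unmarks~$y$.
\item[Zero-rank:] The cascade moves from $y$ to its parent exactly when the parent has positive rank.
\item[Increasing-rank] (called \emph{\naive\ increasing-rank} in \cite{KTZ}): The first move is made if the parent of $x$ has positive rank. A later move from $y$ is made if the rank of $y$ before its decrease was less than that of its parent.
\end{description}

Our upper bounds hold for any order of the links in a \dm. Our lower bounds hold for the order used by the code in \cite[Figure~1]{KTZ}. That code keeps an array with one slot per rank and \emph{scans} the children of the deleted root from first to last. It tries to put each one in the slot for its rank. While that slot is occupied, it does a fair link with the occupant and tries again with the winner. At the end it links the occupants \naive ly in increasing order of rank.

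We measure time as in~\cite{KTZ}. A \dk\ costs $1+\#\mathit{visits}$. A \dm\ costs $1+r^*+\#\mathit{links}$, where $r^*$ is the largest rank of a root after the fair links, or $0$ if there is no root. Any other operation costs~1. The running time is within a constant factor of this cost.

\section{Analysis of Randomized Cascading}\label{sec:analysis}

An \emph{edge} is created by a link and lasts until its child is cut or its parent is deleted. We say that the coin flipped after a visit to $y$ is flipped \emph{on} the edge from $y$ to its parent. A child $y$ is \emph{active} if no coin flipped on its current edge has come up tails. Let $\rho(y)$ be the rank that $y$ had when this edge was created. Our first lemma is a form of the usual Fibonacci heap invariant. It and the next lemma hold for every outcome of the coins, at all times other than in the middle of a \dk.

\begin{lemma}\label{lem:list}
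A node $x$ of rank $r$ has distinct active children $y_0,\dots,y_{r-1}$ with $\rho(y_i)\ge i$.
\end{lemma}
\begin{proof}
We maintain such a list. When $x$ wins a fair link, we append the loser. A child $y$ of $x$ is cut or ceases to be active only when a cascade moves from $y$ to $x$. On such a move we remove $y$ from the list if it is there. Otherwise we remove the last entry, if there is one. The length of the list remains $x.\rank$, and no index increases.
\end{proof}

With coins in place of marks, a node of large rank can have few descendants. We compensate by giving more weight to descendants whose edges have been lucky. If $c$ coins have been flipped on the edge above $y$, the \emph{weight} $w(y)$ of the edge is $2^c$ if $y$ is active and $0$ if not. The \emph{weighted size} of $x$ is
\[
W(x)=1+\sum_{y\text{ a child of }x}w(y)\,W(y).
\]
Equivalently, $W(x)$ is the sum, over the nodes $v$ in the subtree of $x$, of the product of the weights on the path from $v$ to $x$.

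\begin{lemma}\label{lem:weight}
Every node $x$ satisfies $2^{x.\rank}\le W(x)$.
\end{lemma}
\begin{proof}
We use induction on the size of $x$. Let $y$ be an active child of $x$, with $c$ coins flipped on its edge. Each decrease of $y.\rank$ since the edge was created was followed by one of these coins. Thus $y.\rank\ge\rho(y)-c$, and $w(y)W(y)\ge2^{c+y.\rank}\ge2^{\rho(y)}$. By Lemma~\ref{lem:list}, $W(x)\ge1+\sum_{i<x.\rank}2^i=2^{x.\rank}$.
\end{proof}

Now fix a sequence of operations that starts with no heaps. The sequence determines which items are in each heap and which item each \dm\ removes. Only the shapes of the trees and the ranks are random. A \emph{moment} is a time between two given operations, or the time just after the fair links of a given \dm.

\begin{lemma}\label{lem:martingale}
If a heap contains $n$ items at a given moment, then the expected sum of the weighted sizes of its roots at that moment is $n$.
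\end{lemma}
\begin{proof}
Let $V$ be the set of these items. Call an edge created before the moment \emph{lasting} if its parent is in $V$ and the sequence has no \dk\ of its child between the creation of the edge and the moment. A cascade removes no edges, so the lasting edges are exactly the edges of the heap at the moment. Whether an edge is lasting is known as soon as it is created, because this depends only on its two ends and on the fixed sequence.

Let $v\in V$. At any time up to the moment, follow lasting edges upward from $v$ as far as possible, and let $M(v)$ be the product of their weights. Initially $M(v)=1$. A link can extend the path only by the new edge, since the winner is a root, and this edge has weight 1. Cuts and deletions remove only edges that are not lasting. A coin flipped on an edge off the path does not affect $M(v)$. A coin flipped on an edge of the path multiplies $M(v)$ by $2$ or by $0$, each with probability $1/2$. Which of these two cases applies is determined before the coin is flipped.

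Hence $M(v)$ is a martingale with a bounded number of steps, and its expectation at the moment is 1. At the moment, the sum of the weighted sizes of the roots is $\sum_{v\in V}M(v)$.
\end{proof}

\begin{corollary}\label{cor:rank}
At any moment, the roots $x$ of a heap of $n\ge1$ items satisfy $\E\bigl[\sum_x2^{x.\rank}\bigr]\le n$. The largest rank of a root has expectation at most $\lg n$, and it is at least $\lg n+k$ with probability at most $2^{-k}$.
\end{corollary}
\begin{proof}
Combine Lemmas~\ref{lem:weight} and~\ref{lem:martingale}, and apply the inequalities of Jensen and Markov.
\end{proof}

The first inequality is an equality in a binomial queue~\cite{Vui}, and also here when $n$ is a power of 2 and the heap is a binomial tree. So it cannot be improved.

For the amortized analysis, let the \emph{potential} be the total number of items minus the sum of all ranks. This is the potential of~\cite{KTZ} without the term for marks. It starts at 0. It is non-negative as long as no node has fewer children than its rank, which here follows from Lemma~\ref{lem:list}. The \emph{amortized cost} of an operation is its cost plus the resulting increase in potential. The next lemma applies to every method of cascading.

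\begin{lemma}\label{lem:amort}
The amortized cost is $1$ for \op{make-heap}, \op{find-min}, and \op{meld}, $2$ for \op{insert}, at most $1+2\cdot\#\mathit{visits}$ for \dk, and at most $h.\rank+2r^*$ for a \dm\ that removes $h$.
\end{lemma}
\begin{proof}
An insertion adds 1 to the potential, and a visit adds at most 1. Cuts and \naive\ links do not change it. Removing $h$ adds $h.\rank-1$, and each fair link subtracts 1, which cancels the cost of that link. At most $r^*+1$ roots survive the fair links, so at most $r^*$ links are \naive.
\end{proof}

\begin{theorem}\label{thm:main}
With randomized cascading, on any fixed sequence of operations starting with no heaps, the expected amortized cost is at most $3\lg n$ for a \dm\ on a heap that currently has $n$ items, at most $5$ for a \dk, and at most $2$ for any other operation. Every operation other than \dm\ also takes $O(1)$ expected time without amortization.
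\end{theorem}
\begin{proof}
The expected number of visits in a cascade is at most 2. Corollary~\ref{cor:rank}, applied just before a \dm\ and just after its fair links, gives $\E[h.\rank]\le\lg n$ and $\E[r^*]\le\lg n$. Now use Lemma~\ref{lem:amort}.
\end{proof}

\noindent{\bf Remark:} The answers to \op{find-min} do not depend on the coins. The theorem therefore covers any program, such as Dijkstra's algorithm, that chooses its operations from these answers. Classifying links by their eventual fate is a device from the analysis of self-adjusting heaps \cite{SiT,TX}. What we need in addition is that the fate of a link is independent of later coins. This is false for Karger's method, in which tails cuts an edge. There an unlucky child is set free and can be tried again, which the lower bound of~\cite{LP} exploits.

\section{Steering the Implementation}\label{sec:steer}

Our bad examples use one heap. Between steps of a construction its root is a fixed node $g$ of rank~0. The children of $g$, all attached by \naive\ links, are \emph{parked}. Newly inserted nodes have larger keys than $g$ and so are parked.

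We use two kinds of \dk. To \emph{touch} a node is to decrease its key by zero, or by too little to matter. This makes it the first child of the root. To \emph{raise} a node is to make its key the smallest. This makes it the root, with the old root as its first child.

Under the deterministic methods, cutting a parked node starts no cascade, and no cascade visits $g$. Under randomized cascading the rank of $g$ stays 0, and $g$ will have a parent only when that parent is about to be deleted. Thus we can move parked nodes freely. We combine such moves into three procedures, in which $z,x,v_1,\dots,v_k$ are parked.

\begin{description}
\item[Load $z$ with $v_1,\dots,v_k$:] Here $z$ is childless. Raise $z$, touch $v_k,\dots,v_1$, and raise $g$. Now $z$ is parked and has children $v_1,\dots,v_k$, in this order.
\item[Release $z$ with $v_1,\dots,v_k$:] Raise $z$, touch $v_k,\dots,v_1$, and do a \dm. This scans $v_1,\dots,v_k$, then $g$, and then the former children of $z$. Whenever we do this, $g$ takes part in no fair link. It therefore wins all the \naive\ links, and the other survivors of the fair links end up parked.
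\item[Prime $x$ to rank $r$:] Here $x$ is childless and has rank 0, and we are given parked nodes $v_0,\dots,v_{r-1}$, where $v_i$ has rank $i$ and a larger key than $x$. If $r>0$, insert a new node and release it with $x,v_0,\dots,v_{r-1}$. Then $x$ wins $r$ fair links, and slot 0 is empty when $g$ is scanned.
\end{description}
Each procedure uses at most one insertion, at most one \dm, and a number of \dk\ operations linear in the length of its list.

\section{Obliviousness is Required}\label{sec:adaptive}

An \emph{adaptive} adversary sees the past coins before choosing each operation. Suppose it does at most $m$ operations and never has more than $n\le m$ items present. Let
\[
B=\min\bigl\{\sqrt n,\ \log n\sqrt{\log m}/\log\log m\bigr\}.
\]
We show that it can force ranks of order $B$ and no more.

\begin{lemma}\label{lem:pebble}
If some node ever has rank $R$, then at some time more than $R/2$ nodes have rank at least $R/2$. Hence $R\le2\sqrt n$.
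\end{lemma}
\begin{proof}
Let $N_k$ be the largest number of nodes of rank at least $k$ ever present together. If $N_{k+1}\ge1$, this number is first reached by a fair link whose loser has rank $k$. So $N_k\ge N_{k+1}+1$. Since $N_R\ge1$, we get $N_{\lceil R/2\rceil}>R/2$. By Lemma~\ref{lem:list} these nodes have at least $R^2/4$ children in all.
\end{proof}

\begin{lemma}\label{lem:adaptive}
With probability at least $1-1/m$, all ranks are $O(B)$ at all times.
\end{lemma}
\begin{proof}
Let $K=\lceil\sqrt{32\ln m}\,\rceil\ge4$. For each node $x$, list in order of time the coins flipped on edges from children of $x$ to $x$. There are at most $m$ of them. Pad the list to length $m$ with fresh coins. Its entries are independent and fair, since each coin is assigned to a list before it is flipped. By Hoeffding's inequality, $N>K^2$ consecutive entries contain fewer than $N/4$ tails with probability at most $e^{-N/8}\le m^{-4}$. There are at most $m^3$ such intervals in all the lists. So with probability at least $1-1/m$, every interval containing $\tau$ tails has length at most $4\tau+K^2$. Assume that this is so.

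Let $x$ have rank $r\ge3K$. Consider the period beginning with the last link that increased its rank from $r-K$ to $r-K+1$. In this period every visit to $x$ decreased its rank. If $x$ won $f$ fair links, had $c$ children cut, and got $\tau$ tails on its list, then $f-c-\tau=K$. Thus at least $K+\tau$ of these links survive as edges, and the child of each had rank at least $r-K$ when linked.

Every later rank decrease of one of these children put a coin on the list of $x$. Their total loss is therefore at most $4\tau+K^2\le K(K+\tau)$. At least half of them lost at most $2K$, so $x$ has at least $K/2$ children of rank at least $r-3K$. By induction, $x.\size\ge(K/2)^{\lfloor r/3K\rfloor}$. If $K\le n$, this gives $r=O(K\log n/\log K)$, and Lemma~\ref{lem:pebble} gives the other term of $B$. If $K>n$, then $B=\Theta(\sqrt n)$ and Lemma~\ref{lem:pebble} suffices.
\end{proof}

For the lower bound we follow the plan of \cite{KTZ,LP}: build small trees of many different ranks, and then make the heap link them again and again. As in~\cite{LP}, we retry until the coins are lucky. The new point is to spend the luck on about $\sqrt{\lg m}$ children of one node, in a trial that can be undone completely.

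Let $j=\lfloor\sqrt{\lg m}\rfloor$. We keep a stock of parked \emph{lean} trees. A lean tree of rank 0 is a single node. Here is a \emph{trial} to build one of rank $r\ge1$. Let $t=\max\{0,r-j\}$. Insert a node $x$ and prime it to rank $t$ with lean trees. Then do the following for $i=t,\dots,r-1$:
\begin{enumerate}
\item Insert a \emph{helper} $y$ and prime it to rank $i$ with lean trees.
\item Insert a node and release it with $x,y$, so that $x$ wins a fair link with $y$.
\item Touch the children of $y$ of ranks $t,\dots,i-1$, returning them to the stock.
\end{enumerate}
We give $x$ a key near $-2r$, the helpers keys near $-2r+1$, and $g$ a smaller key than all of these. Then the links have the stated winners.

The trial flips at most $j^2/2$ coins on edges into $x$. If all are heads, which has probability at least $m^{-1/2}$, then $x$ is the root of a new lean tree of rank $r$. At the first tail we abandon the trial: we touch all the lean trees and helpers in use, and we delete $x$ and the helpers. Cascades only move upward, so the lean trees are undamaged. A trial takes $O(r^2)$ operations. It needs $j+1$ lean trees of each rank below $t$, which it consumes if it succeeds, and one of each other rank below $r$.

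Given a target $R$, let the \emph{quota} be $j+1$ trees for each rank below $R-j$, and one tree for each other rank up to $R$. We always work on the smallest rank that is below its quota, so the trees needed for a trial are available. Every success adds at least one item to the stock. Hence, if a stock within quota has at most $N$ items, we fill all the quotas in $O(NR^2\sqrt m)$ expected operations.

To bound $N$, let $s_r$ be the size of a lean tree of rank $r$, and let $Q=(j+1)(R+1)$. Then $s_r=r+1$ for $r\le j$, and $s_r=(j+1)(1+\sum_{i<r-j}s_i)$ for $r>j$. By induction $s_r\le Q^{\lceil r/j\rceil}$ for $r\le R$. Let $\kappa=\lfloor\lg n/(40\lg j)\rfloor$, and assume that $n$ is large.
\begin{itemize}
\item If $\kappa\ge1$, take $R=\kappa j$. Since $\kappa\le\lg m\le(j+1)^2$, we have $Q\le j^5$. So we can take $N=Q^{\kappa+1}\le j^{10\kappa}\le n^{1/4}$.
\item If $\kappa=0$, then $\log n=O(\log\log m)$. Take $R=\min\{j,\lfloor\sqrt n/2\rfloor\}$. We can take $N=(R+1)(R+2)/2$, which is $O(\log m)$ and at most $n/2$.
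\end{itemize}
In both cases $R=\Omega(B)$, at most $N+R+3\le n$ items are present, and the expected number of operations is $o(m)$.

\begin{theorem}\label{thm:adaptive}
Let $n$ be sufficiently large and $m\ge n$. Against an adaptive adversary, randomized cascading takes $O(B)$ expected amortized time per \dm\ and $O(1)$ per other operation. Some adaptive adversary forces $\Omega(mB)$ expected total time.
\end{theorem}
\begin{proof}
The expected number of visits per cascade is still at most 2, and ranks never exceed $m$. So the upper bound follows from Lemmas~\ref{lem:amort} and~\ref{lem:adaptive}.

For the lower bound, with probability at least $1/2$ the stock is complete after $m/2$ operations. Insert and raise a new node, and touch one lean tree of each rank $1,\dots,R$. Counting $g$, the root now has one child of each rank $0,\dots,R$. Insert an item whose key is second smallest, and do a \dm. The new item wins $R+1$ fair links and becomes a root with the same children. Repeat this pair of operations $\Omega(m)$ times.
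\end{proof}

\section{The Deterministic Methods Fail}\label{sec:det}

We need deletions that each do about $\log^2n$ links. A node can win only $O(\log n)$ fair links before its rank must be decreased. We therefore let many nodes win links side by side, and then decrease all their ranks with the same few cascades.

A \emph{block} of rank $r$ is a binomial tree, made by priming a new node with blocks of ranks $0,\dots,r-1$. It has $2^r$ nodes. The nodes of blocks have positive keys that decrease with their final rank, and all other keys are negative. We build all the blocks we need at the outset. From then on we only move whole blocks, and they never win links, so they never change. In this section all priming is done with blocks.

Fix an integer $q\ge2$. For $a\ge1$, a \emph{run from} $a$ is a list of $q$ nodes of ranks $a+q-1,\dots,a+1,a$, in this order. An \emph{$a$-carrier} is a parked node whose list of children consists of runs from $a,a+1,\dots,a+q-1$, in this order. We call these $q^2$ children \emph{tokens}.

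\begin{lemma}\label{lem:transfer}
Let $z$ be an $a$-carrier. Let $x_0,\dots,x_{q-1}$ be parked nodes with smaller keys than the tokens of $z$, and let $x_i.\rank=a+i$. Releasing $z$ with $x_0,\dots,x_{q-1}$ does $q^2$ fair links. It leaves $x_i$ parked with rank $a+i+q$ and with a run from $a+i$ added to the front of its list of children.
\end{lemma}
\begin{proof}
The scan puts $x_i$ in slot $a+i$ and $g$ in slot 0. Suppose that after $j$ runs each $x_i$ is in slot $a+i+j$. The first token of the next run loses to $x_{q-1}$, which moves up to an empty slot. The second token loses to $x_{q-2}$, which moves to the slot just vacated, and so on. After this run each $x_i$ is in slot $a+i+j+1$. In all, $x_i$ wins tokens of ranks $a+i,\dots,a+i+q-1$, and each becomes its first child in turn.
\end{proof}

A \emph{phase with base} $b\ge1$ starts with one $a$-carrier for each of $a=b,\dots,b+q-1$. Their $q^3$ tokens have the ranks $b+i+j+k$ for $0\le i,j,k<q$. The phase has three parts:
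\begin{enumerate}
\item Insert \emph{collectors} $x_0,\dots,x_{q-1}$, and prime $x_i$ to rank $b+q-1+i$.
\item For $k=q-1,\dots,0$, do \emph{round} $k$: apply Lemma~\ref{lem:transfer} to the $(b+k)$-carrier and the collectors. Then, if $k>0$, decrease the rank of every collector by $q+1$, leaving its children in place except possibly for priming blocks.
\item Touch the priming blocks that remain.
\end{enumerate}
Collector $x_i$ enters round $k$ with rank $b+k+i$, as the lemma requires. If the ranks of the tokens do not change, it ends the phase as a $(b+i)$-carrier. Thus the phase does $q^3$ fair links and reproduces its starting position. Apart from the rank decreases in part~2, it uses $O(q)$ insertions and deletions and $O(q^2)$ key decreases. It remains to do these rank decreases cheaply.

\paragraph{The increasing-rank and zero-rank methods.}
Take $b=1$, let the tokens be blocks, and create the first carriers by loading. In a round with $k>0$, after the release, the collectors have consecutive increasing ranks, all greater than $q+1$. Proceed as follows:
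\begin{enumerate}
\item[(a)] Raise $x_0$, and touch $q$ parked blocks of rank 0, making them children of $x_0$.
\item[(b)] Raise $x_1,\dots,x_{q-1}$ in turn. Now each $x_{i-1}$ is a child of $x_i$, and $g$ is a child of $x_0$.
\item[(c)] Raise $g$, and then touch $q-1$ of the blocks from (a).
\item[(d)] Touch $x_{q-2},x_{q-3},\dots,x_0$ in turn, and then the last block from (a).
\end{enumerate}
Steps (a) and (b) cut only children of $g$, so they change no rank. Each of the $q$ operations in (c) cuts a child of rank 0 from $x_0$. Ranks are positive and strictly increasing along the path $x_0,\dots,x_{q-1}$, so under either method each such cascade visits exactly the collectors. Each operation in (d) cuts a child of smaller rank from a parked collector and visits only that collector. Every collector is visited once in (d). Thus $4q$ operations decrease the rank of each collector by $q+1$ and leave it parked with its former children.

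A phase now uses $O(q)$ insertions and deletions and $O(q^2)$ key decreases in all. It can be repeated indefinitely. There are $O(q^3)$ blocks, each of rank below $3q$, so the heap has $2^{O(q)}$ items.

\paragraph{Eager marking.}
Here a cascade follows only marked edges and uses them up, so steps (a)--(d) do not work. Instead we make the collectors of one construction serve as the tokens of another.

A \emph{fuse of length} $\ell$ at a node $x$ is a downward path $x=v_0,v_1,\dots,v_\ell$ in which $v_1,\dots,v_\ell$ are marked. To \emph{fire} it is to touch $v_\ell$. This unmarks $v_1,\dots,v_\ell$ and decreases the ranks of $v_0,\dots,v_{\ell-1}$ by 1. The cascade continues above $x$ if $x$ is marked. The only node that changes its parent is $v_\ell$.

We define \emph{machines} of depths $\ell=1,\dots,p$, where $p\le q$. A machine works in \emph{steps}. These are labeled by the pairs $(j,k)$ with $0\le j,k<q$, in decreasing lexicographic order, cyclically. In step $(j,k)$ a machine of depth $\ell$ \emph{lends} $q$ parked nodes $x_0,\dots,x_{q-1}$ with keys near $-\ell$, such that
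\[
x_i.\rank=\ell+q+i+j+k
\]
and $x_i$ has $q$ fuses of length $\ell$ that are disjoint except at $x_i$. The borrower may move these nodes, but it must fire all these fuses, change nothing else in their subtrees, and return the nodes parked. Only then does the step end.

A machine of depth 1 primes $q$ nodes to the required ranks. The edges to any $q$ priming blocks of a node serve as its fuses. When the nodes come back, the machine touches the remaining priming blocks, which leaves the nodes childless and of rank 0, ready for reuse.

A machine of depth $\ell>1$ owns $q^2$ machines of depth $\ell-1$, one with each label as its next step. To arrange this initially, we run the $s$th of them for $s$ steps, $0\le s<q^2$, firing the lent fuses at once. The $q^2$ steps from $(q-1,q-1)$ to $(0,0)$ form an \emph{epoch}. At the start of an epoch the machine has each machine it owns begin one step. This keeps their labels distinct. It thereby borrows $q^3$ nodes, of ranks $(\ell+q-1)+i+j+k$ for $0\le i,j,k<q$. These are exactly the ranks of the tokens for a phase with base $\ell+q-1$, and the machine loads them onto $q$ carriers.

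The machine then does $q$ phases, with bases $\ell+j$ for $j=q-1,\dots,0$, using collectors with keys near $-\ell$. Step $(j,k)$ is round $k$ of the phase with base $\ell+j$. After the release in this round, collector $x_i$ has rank $\ell+j+k+i+q$, and it has $q$ new marked tokens. The edge to such a token, followed by one unfired fuse of the token, is a fuse of length $\ell$ at $x_i$. So the collectors meet the specification, and the machine lends them.

When $x_i$ comes back, its rank has dropped by $q$. Each of its new tokens is unmarked, is still in place, and has lost one fuse and one unit of rank. If $k>0$, the machine touches one priming block of each collector. This completes the decrease by $q+1$. There are enough priming blocks, since each collector began with at least $q$.

Every token thus loses exactly one fuse and one unit of rank per phase. A phase with base $b$ therefore turns $x_i$ into a $(b+i-1)$-carrier, as the next phase requires. After $q$ phases all the borrowed fuses have been fired. The machine touches the tokens, which are unmarked, returns them, and keeps the empty carriers for the next epoch. This completes the definition.

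Now run one machine of depth $p$, firing its lent fuses at once. An epoch has $q^2$ steps and causes $q^2$ steps at the next smaller depth. In the long run, then, each step of the top machine accounts for one step at every depth. We count operations per step, charging each firing to the machine of depth 1 whose block is touched.
\begin{itemize}
\item A step at depth greater than 1 does at least $q^2$ fair links. On average it uses $O(1)$ insertions and deletions and $O(q)$ key decreases. This includes $O(q^2)$ key decreases per phase for priming and $O(q^3)$ per epoch for loading and unloading.
\item A step at depth 1 uses $O(q)$ insertions and deletions and $O(q^2)$ key decreases.
\end{itemize}
Since $p\le q$, each top step accounts for $O(q)$ insertions and deletions, $O(q^2)$ key decreases, and at least $(p-1)q^2$ links. There are at most $q^{2p}$ machines. Each needs $O(q)$ nodes of its own and $O(q^2)$ blocks, all of rank below $5q$. With $p=\lfloor q/\lg q\rfloor$ the heap has $2^{O(q)}$ items.

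\begin{theorem}\label{thm:det}
For each deterministic method and each sufficiently large $n$, there are arbitrarily large $d$ with the following property. Some sequence of $O(d)$ insertions and deletions and $O(d\log n)$ key decreases, on a single initially empty heap that never has more than $n$ items, takes time
\begin{itemize}
\item $\Omega(d\log^2n)$ with the increasing-rank or zero-rank method;
\item $\Omega(d\log^2n/\log\log n)$ with eager marking.
\end{itemize}
Hence none of the three methods has the amortized efficiency of Fibonacci heaps.
\end{theorem}
\begin{proof}
Choose $q=\Theta(\log n)$ so that the construction has at most $n$ items. Let $d$ be $q$ times the number of phases in the first construction, or $q$ times the number of top steps in the second. For large $d$ the initial set-up is negligible, and the counts above give the bounds. A Fibonacci heap takes $O(d\log n)$ time on these sequences.
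\end{proof}

\section{How Slow Can They Be?}\label{sec:upper}

Kaplan, Tarjan, and Zwick observed that the increasing-rank method takes $O(\log n)$ time per \dk. By Theorem~\ref{thm:det} this is tight. They left open whether eager marking and the zero-rank method satisfy even this bound. We show that eager marking does, and that the zero-rank method comes within a logarithmic factor. We first supply a proof of a rank bound that they state.

\begin{lemma}\label{lem:detrank}
With each deterministic method, a node $x$ of rank $r$ has distinct children $y_0,\dots,y_{r-1}$ with $y_i.\rank\ge i$. Hence $x.\rank\le\lg x.\size$.
\end{lemma}
\begin{proof}
Maintain the list as in Lemma~\ref{lem:list}. Under eager marking its entries are marked. Suppose a child $y$ is cut or loses rank, and the cascade does not move on to $x$. Then either $x$ has rank 0, or $y$ is unmarked under eager marking, or the increasing-rank method has just left $y$ in place with rank at least $r-1$. In each case the list remains valid. The size bound follows by induction.
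\end{proof}

To bound the lengths of cascades we use heavy edges, following Sleator and Tarjan~\cite{SlT}. The edge from $y$ to its parent $x$ is \emph{heavy} if $y.\size\ge x.\size/2$, and \emph{light} otherwise. A node has at most one heavy edge to a child, and a path to the root has at most $\lg n$ light edges. A \emph{heavy event} is the creation of a heavy edge or the change of a light edge to a heavy one.

\begin{lemma}\label{lem:heavy}
The number of heavy events is $O(1)$ per insertion plus $O(\log n)$ per \dk\ and \dm, where $n$ is the current size of the heap.
\end{lemma}
\begin{proof}
An existing edge becomes heavy only by a cut. Its parent is then a proper ancestor of the cut node, and its child is off the path to that node. Either this parent is the lowest node of the remaining path, or the path edge below it is now light. So a cut causes at most $1+\lg n$ such events.

To count the links that create heavy edges, let $\psi(x)$ be the minimum of $x.\size$ and the numbers $2(x.\size-y.\size)$ over the children $y$ of $x$. Let $\Psi=\sum_x\lg\psi(x)\ge0$. A link does not decrease $\psi$ of the winner. If the new edge is heavy, then $\psi$ of the winner becomes twice its old size, so $\Psi$ grows by at least 1. Removing a root decreases $\Psi$ by at most $\lg n$.

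Consider a cut. Let $x_1,x_2,\dots$ be the proper ancestors of the cut node from the bottom up, and let $s_i$ be the size of $x_i$ after the cut. Before the cut, $\psi(x_1)\le2s_1$, and $\psi(x_i)\le2(s_i-s_{i-1})$ for $i>1$. After it, $\psi(x_1)\ge1$, and for $i>1$
\[
\psi(x_i)\ge\min\{s_i,\ 2(s_i-s_{i-1}),\ 2s_{i-1}\}\ge2(s_i-s_{i-1})\,s_{i-1}/s_i.
\]
So $\psi(x_i)$ shrinks by a factor of at most $s_i/s_{i-1}$. The product telescopes, and $\Psi$ decreases by at most $\lg(2n)$.

It remains to bound the final value of $\Psi$, with $N$ items left. We have $\lg\psi(x)\le1+\sum_y\lg(1+y.\size)$, where $y$ ranges over the children of $x$ with light edges. Nodes with light edges and with sizes in $[2^i,2^{i+1})$ have disjoint subtrees, so there are at most $N/2^i$ of them. Thus $\Psi\le N+\sum_{i\ge0}(i+1)N/2^i=5N$.
\end{proof}

\begin{theorem}\label{thm:upper}
With eager marking, \dk\ and \dm\ take $O(\log n)$ amortized time, and the other operations take $O(1)$. With the zero-rank method every operation takes $O(\log^2n)$ amortized time, where $n$ is the maximum size of a heap.
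\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:amort} and~\ref{lem:detrank} it suffices to count visits. Besides its first move, a cascade makes at most $\lg n$ moves along light edges. Under eager marking, cascades cross an edge at most once in its lifetime. Under the zero-rank method, each crossing that is not a first move follows a decrease in the rank of the child. This rank is at most $\lg n$ and cannot increase while the edge exists, so there are at most $\lg n$ such crossings per edge. Charge each crossing of a heavy edge to a heavy event of that edge, and apply Lemma~\ref{lem:heavy}.
\end{proof}

Finally we consider the \emph{non-cascading heap}, in which a \dk\ visits only the parent of the cut node. Some sequences of $m$ operations on it take $\Omega(m^{4/3})$ time \cite[Theorem~5.1]{KTZ}. The exponent is best possible.

\begin{theorem}\label{thm:non}
Any $m$ operations on non-cascading heaps, starting with no heaps, take $O(m^{4/3})$ time.
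\end{theorem}
\begin{proof}
A non-cascading heap behaves like randomized cascading when every coin is heads, so Lemmas~\ref{lem:list} and~\ref{lem:pebble} apply. Let $D$ be the number of key decreases. Each causes at most one rank decrease, and the ranks sum to at most the number of insertions. Hence at all times
\[
\sum_x\binom{x.\rank}{2}\le\sum_{y\text{ not a root}}\rho(y)\le D+\sum_yy.\rank\le m.
\]
If rank $R$ is ever reached, then by Lemma~\ref{lem:pebble} the left side is at some time $\Omega(R^3)$. So all ranks are $O(m^{1/3})$, and Lemma~\ref{lem:amort} gives the theorem.
\end{proof}

\section{Remarks}\label{sec:remarks}

Of the four methods proposed in~\cite{KTZ}, exactly one has the efficiency of Fibonacci heaps, namely randomized cascading. It needs only a rank in each node and at most two coin flips per key decrease on average. It keeps the single tree and the single cut of the simple Fibonacci heap, and it still records every comparison as a link. Our bounds for it are tight up to constant factors against both oblivious and adaptive adversaries.

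Two of the slow methods are not yet analyzed tightly. If insertions and deletions are allowed $O(\log n)$ time, the amortized time of \dk\ with eager marking lies between $\Omega(\log n/\log\log n)$ and $O(\log n)$. For the zero-rank method we have a lower bound of $\Omega(\log n)$ per \dk\ and an upper bound of $O(\log^2n)$ per operation. Also, the examples of Section~\ref{sec:det} use the order in which the published implementation links roots. We do not know whether some other simple order would make one of the deterministic methods efficient.

\begin{thebibliography}{99}

\bibitem{Elm} A.~Elmasry. The violation heap: a relaxed Fibonacci-like heap. arXiv:0812.2851, 2008.

\bibitem{Fre99} M.~L. Fredman. On the efficiency of pairing heaps and related data structures. \emph{J. ACM}, 46(4):473--501, 1999.

\bibitem{Fre05} M.~L. Fredman. Binomial, Fibonacci, and pairing heaps. In \emph{Handbook of Data Structures and Applications}. Chapman \& Hall/CRC, 2005.

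\bibitem{FT} M.~L. Fredman and R.~E. Tarjan. Fibonacci heaps and their uses in improved network optimization algorithms. \emph{J. ACM}, 34(3):596--615, 1987.

\bibitem{HST} B.~Haeupler, S.~Sen, and R.~E. Tarjan. Rank-pairing heaps. \emph{SIAM J. Comput.}, 40(6):1463--1485, 2011.

\bibitem{HKTZ} T.~D. Hansen, H.~Kaplan, R.~E. Tarjan, and U.~Zwick. Hollow heaps. \emph{ACM Trans. Algorithms}, 13(3), 2017. arXiv:1510.06535.

\bibitem{KTZ} H.~Kaplan, R.~E. Tarjan, and U.~Zwick. Fibonacci heaps revisited. arXiv:1407.5750, 2014.

\bibitem{LP} J.~Li and J.~Peebles. Replacing mark bits with randomness in Fibonacci heaps. In \emph{Proc. ICALP}, 2015. arXiv:1407.2569.

\bibitem{Maj} V.~Majerech. Padovan heaps. arXiv:1902.10812, 2019.

\bibitem{SiT} C.~Sinnamon and R.~E. Tarjan. Efficiency of self-adjusting heaps. \emph{ACM Trans. Algorithms}, 2025.

\bibitem{SlT} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. Syst. Sci.}, 26(3):362--391, 1983.

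\bibitem{TX} R.~E. Tarjan and X.~Xu. Pure pairing heaps. arXiv:2607.23118, 2026.

\bibitem{Vui} J.~Vuillemin. A data structure for manipulating priority queues. \emph{Commun. ACM}, 21(4):309--315, 1978.

\end{thebibliography}

\end{document}
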